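\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[skip=0.5\baselineskip plus 2pt minus 1pt,indent=0pt]{parskip}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calX}{\mathcal X}

\title{Expanded cliques, bent functions and the stability number}
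\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expanded clique $C_r$ is the $4$-graph whose edges are the unions of two out of $r$ disjoint pairs. Frankl and Sidorenko determined its Tur\'an density when $r-1$ is a power of two, and Keevash and Sudakov showed that their formula fails for every other $r$. We settle infinitely many of the remaining cases. For large $N=2^p$ we prove that $\pi(C_N)\le 1-1/N-2/N^2$, with equality if and only if $p$ is odd. For odd $p$ the extremal constructions correspond to the bent functions in $p-1$ variables, and the stability number of $C_N$ equals the number of inequivalent bent functions. Thus a classical Tur\'an problem with a single forbidden hypergraph on $2N$ vertices has finite stability number at least $2^{\Omega(\sqrt N\log N)}$.
\end{abstract}

\section{Introduction}

By Tur\'an's theorem \cite{Turan}, the largest $K_r$-free graph on $n$ vertices is complete $(r-1)$-partite with nearly equal parts. The same question makes sense for a \emph{$k$-graph}, that is, a family of $k$-element subsets of a finite vertex set. We write $|H|$ for the number of edges of a $k$-graph $H$. The \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $n$-vertex $k$-graph with no copy of $F$, and the \emph{Tur\'an density} of $F$ is
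\[
        \pi(F)=\lim_{n\to\infty}\ex(n,F)/\tbinom nk .
\]

For a non-bipartite graph $F$, all near-extremal graphs resemble one construction, by a theorem of Simonovits \cite{Simonovits}. For $k\ge3$ few densities of natural hypergraphs are known \cite{KeevashSurvey}, and one suspected reason is that there can be many competing constructions. Kostochka's examples \cite{Kostochka} for the tetrahedron $K_4^3$ are the standard illustration. The following notion, which goes back to Mubayi \cite{Mubayi} and Pikhurko \cite{Pikhurko}, counts these constructions. Here $\dist(H,H')$ is the least number of edge additions and deletions that turn $H$ into a copy of $H'$.

\begin{definition}[\emph{stability number}]
A $k$-graph $F$ is \emph{$t$-stable} if there are $n$-vertex $k$-graphs $G_1(n),\dots,G_t(n)$, for each $n$, such that every sequence of $n$-vertex $F$-free $k$-graphs $H_n$ with $|H_n|=(1-o(1))\ex(n,F)$ satisfies $\min_i\dist(H_n,G_i(n))=o(n^k)$. The \emph{stability number} $\xi(F)$ is the least such $t$, or $\infty$ if there is none.
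\end{definition}

For finite forbidden families, Liu and Mubayi \cite{LiuMubayi} obtained stability number $2$, Liu, Mubayi and Reiher \cite{LMR} every finite value, and Hou, Li, Liu, Mubayi and Zhang \cite{HLLMZ} the value $\infty$. Li and Liu \cite{LiLiu} then found a single $3$-graph with infinite stability number, a categorical product on $28$ vertices. They later showed that the Tur\'an density of a single $3$-graph can encode the halting problem \cite{LiLiuTuring}. In all these results the forbidden hypergraphs are designed to produce the phenomenon. One would like to know whether many far-apart extremal constructions really occur in the classical problems, and whether such a problem can still be solved when they do.

We do this for expanded cliques. The \emph{expanded clique} $C_r$ is the $4$-graph with edges $P_i\cup P_j$, $1\le i<j\le r$, where $P_1,\dots,P_r$ are disjoint $2$-sets. Frankl \cite{Frankl} proved that $\pi(C_3)=1/2$. Sidorenko \cite{Sidorenko} showed that $\pi(C_r)\le 1-1/(r-1)$, with equality when $r=2^p+1$. His construction labels the vertices uniformly by $\F_2^p$ and takes the $4$-sets with nonzero sum. Keevash and Sudakov \cite{KeevashSudakov} proved that this construction is stable, and that $\pi(C_r)<1-1/(r-1)$ whenever $r-1$ is not a power of two. To our knowledge, $\pi(C_r)$ has not been determined for any such $r$.

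A function $f:\F_2^{p-1}\to\F_2$ is \emph{bent} if, for every $y\ne0$, the derivative $x\mapsto f(x)+f(x+y)$ takes both values equally often. Bent functions were introduced by Rothaus \cite{Rothaus}, and they exist exactly when $p$ is odd. Let
\[
        A_f:=\{(x,f(x)):x\in\F_2^{p-1}\}\subseteq\F_2^p .
\]
Two bent functions $f,g$ are \emph{equivalent} if an affine bijection of $\F_2^p$ maps $A_f$ to $A_g$. This is the usual extended affine equivalence. Let $B(p)$ be the number of equivalence classes. Define $H_f(n)$ by labelling $n$ vertices as evenly as possible by the elements of $A_f$, and taking all $4$-sets whose labels have nonzero sum. For $N=2^p$ put
\[
        h(n):=\binom n4-\frac1{24}\left(\frac{N+2}{N^2}\,n^4-\frac{12}{N}\,n^3+\Big(3+\frac{16}N\Big)n^2-6n\right).
\]

\begin{theorem}\label{thm:main}
There is $p_0$ such that the following hold for all $p\ge p_0$ and $N=2^p$.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=2.4em]
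\item We have $\pi(C_N)\le 1-\frac1N-\frac2{N^2}$, with equality if and only if $p$ is odd.
\item If $p$ is odd, then $\xi(C_N)=B(p)$.
\item If $p$ is odd and $n$ is a sufficiently large multiple of $N/2$, then $\ex(n,C_N)=h(n)$. The extremal $4$-graphs are exactly the $H_f(n)$ with $f$ bent, and there are $B(p)$ of them up to isomorphism.
\end{enumerate}
\end{theorem}

If $p=2m+1$, then each permutation $\tau$ of $\F_2^m$ gives the Maiorana--McFarland bent function $(x,y)\mapsto\langle x,\tau(y)\rangle$; see \cite{McFarland}. Hence
\[
        \xi(C_N)\ge (2^m)!\,/\,2^{p^2+p}=2^{\Omega(\sqrt N\log N)} .
\]
Listing the extremal constructions for $C_N$ is the same as classifying bent functions, which is a well-known open problem. We do not compute $p_0$, and for even $p$ we do not determine the exact density.

The proof has three steps. First, we colour the pairs of vertices of a dense $C_N$-free $4$-graph and show that the colours nearly form the group $\F_2^p$. The idea of making the colours into such a group is due to Keevash and Sudakov \cite{KeevashSudakov}. In their setting the error tends to zero while the number of colours is fixed. Here the error is as large as the contribution of a whole colour, and each vertex sees only half of the colours, so a different argument is needed. Second, we show that one element of $\F_2^p$ is almost never the sum of two labels. The reason is that a $4$-set splits into pairs in three ways, which makes it too expensive to avoid $C_N$ by deleting edges. Third, we turn this approximate description into an exact inequality.

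\section{Preliminaries}\label{sec:preliminaries}

Throughout, $N=2^p$ and $H$ is a $4$-graph on a set $V$ of $n$ vertices. Inside a probability, the letters $a,b,c,d$, with or without primes, denote independent uniform vertices unless they have been fixed. A quadruple $abcd$ is a \emph{non-edge} if $\{a,b,c,d\}\notin H$; this includes all quadruples with a repeated vertex. For $z\in V$ let $\beta(z)=\Pr(zbcd\text{ is a non-edge})$.

A \emph{pair} is an unordered pair $ab$ of vertices. We allow $a=b$, and then call the pair a \emph{loop}. The \emph{pair graph} $G$ has the pairs as its vertices, with $P$ adjacent to $Q$ if $P\cup Q\in H$. Loops are isolated in $G$, and $H$ is $C_N$-free if and only if $G$ is $K_N$-free. Let $\calN$ be the set of all $(P,Q)$ with $P$ not adjacent to $Q$, including those with $P=Q$.

For a set $\calA$ of pairs and a symmetric relation $\calR$ on pairs, define the \emph{weights}
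\[
        w(\calA)=N\Pr(ab\in\calA),\qquad
        w(\calR)=\sum_{(P,Q)\in\calR}w(P)w(Q)=N^2\Pr\big((ab,cd)\in\calR\big),
\]
and let $d_\calR(P)=w(\{Q:(P,Q)\in\calR\})$. The pairs have total weight $N$, and all pairs other than loops have the same weight.

Suppose that $G$ is $K_N$-free. The Motzkin--Straus theorem \cite{MotzkinStraus} gives, for all nonnegative $(y_P)$,
\begin{equation}\label{eq:MS}
        \sum_{(P,Q)\in\calN}y_Py_Q\ \ge\ \frac{(\sum_P y_P)^2}{N-1}\ \ge\ 2\sum_Py_P-(N-1).
\end{equation}
For $y_P=w(P)/d_\calN(P)$, the left side is at most $\sum_Py_P$ by the AM--GM inequality. So $\sum_Pw(P)/d_\calN(P)\le N-1$, which we rewrite as
\begin{equation}\label{eq:CW}
        \sum_P w(P)\,\frac{(d_\calN(P)-1)^2}{d_\calN(P)}\ \le\ w(\calN)-N-1 .
\end{equation}

We use two more results on graphs.

\begin{theorem}[F\"uredi \cite{Furedi}]\label{thm:Furedi}
An $m$-vertex $K_{t+1}$-free graph with $\ex(m,K_{t+1})-k$ edges can be made $t$-partite by deleting at most $k$ edges.
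\end{theorem}

\begin{theorem}[Haxell \cite{Haxell}]\label{thm:Haxell}
If the vertices of a graph of maximum degree at most $D$ are partitioned into nonempty sets of size at least $2D$, then some independent set meets every part.
\end{theorem}

Given a labelling $\phi:V\to\F_2^p$, let $S(\phi)$ be the $4$-graph of all $4$-sets with nonzero label sum, and let $\mu$ be the distribution of $\phi(a)$. The \emph{sum} of a pair is $\phi(ab)=\phi(a)+\phi(b)$. Let $M_\sigma$ be the set of pairs with sum $\sigma$, and put
\[
        m_\sigma:=w(M_\sigma)=N\sum_x\mu(x)\mu(x+\sigma).
\]
Then $\sum_\sigma m_\sigma=N$. By Cauchy--Schwarz, $m_\sigma\le m_0$ for all $\sigma$, and every subgroup $\Lambda$ satisfies
\begin{equation}\label{eq:subgroup}
        \sum_{\sigma\in\Lambda}m_\sigma=N\sum_{K\in\F_2^p/\Lambda}\mu(K)^2\ \ge\ |\Lambda| .
\end{equation}
Inclusion--exclusion over repeated vertices counts the $4$-sets with sum zero:
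\begin{equation}\label{eq:count}
        \binom n4-|S(\phi)|=\frac1{24}\left(\frac{n^4}{N^2}\sum_\sigma m_\sigma^2-(6n-8)\frac{n^2m_0}{N}+3n^2-6n\right).
\end{equation}
For a distribution $\mu$ on $\F_2^p$ and $s\ne0$, define
\[
        \Delta(\mu,s):=m_s+(m_0+m_s-2)+\sum_{\sigma\notin\{0,s\}}(m_\sigma-1)^2 .
\]
The three terms are nonnegative, the second by \eqref{eq:subgroup}.

\begin{lemma}\label{lem:bent}
Choose coordinates so that $s=(0,\dots,0,1)$. Then $\Delta(\mu,s)=0$ if and only if $\mu$ is uniform on $A_f$ for some bent function $f$.
\end{lemma}

\begin{proof}
We have $m_0+m_s=2$ exactly when all cosets of $\{0,s\}$ have equal mass. We have $m_s=0$ exactly when each coset contains at most one point of the support. Together these say that $\mu$ is uniform on the graph of a function $f$. In that case $m_{(y,e)}=\frac4N|\{x:f(x)+f(x+y)=e\}|$, and this equals $1$ for all $y\ne0$ and $e\in\F_2$ if and only if $f$ is bent.
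\end{proof}

\section{The Tur\'an density of \texorpdfstring{$C_N$}{CN}}\label{sec:density}

We begin with the lower bound. Let $f$ be bent. No two elements of $A_f$ have sum $(0,\dots,0,1)$. So among any $N$ disjoint pairs in $H_f(n)$, two have the same sum, and their union is not an edge. Thus $H_f(n)$ is $C_N$-free. If $N/2$ divides $n$, then $m_0=2$ and $\sum_\sigma m_\sigma^2=N+2$, so $|H_f(n)|=h(n)$ by \eqref{eq:count}.

The upper bound comes from the following inequality.

\begin{proposition}\label{prop:key}
There is $p_0$ such that the following holds for $p\ge p_0$ and $n\ge N^2$. Let $H$ be an $n$-vertex $C_N$-free $4$-graph with
\begin{equation}\label{eq:degree}
        \beta(z)\le\frac1N+\frac2{N^2}+\frac1{N^3}\qquad\text{for all }z\in V.
\end{equation}
Then there are a labelling $\phi:V\to\F_2^p$ and an element $s\ne0$ such that
\[
        |H|\le h(n)-\frac15\left(|H\triangle S(\phi)|+\frac{n^4}{24N^2}\,\Delta(\mu,s)\right).
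\]
\end{proposition}

\begin{corollary}\label{cor:density}
For $p\ge p_0$ we have $\pi(C_N)\le1-1/N-2/N^2$. If $p$ is odd, then equality holds, and every sufficiently large extremal $4$-graph satisfies \eqref{eq:degree}.
\end{corollary}

\begin{proof}
Any two vertices of $C_N$ lie in a common edge. Hence replacing one vertex by a copy of another preserves $C_N$-freeness, and the degrees in an extremal $4$-graph differ by $O(n^2)$. If $\pi(C_N)\ge1-1/N-2/N^2$, which is the case for odd $p$, then large extremal $4$-graphs therefore satisfy \eqref{eq:degree}. Proposition~\ref{prop:key} then gives $\ex(n,C_N)\le h(n)$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:key}. Suppose that it fails for infinitely many $p$, and fix a counterexample $H$ for each of them. All asymptotic notation in the rest of this section refers to $p\to\infty$ along this sequence, and is uniform over vertices, pairs and elements of $\F_2^p$. We pass to subsequences freely. By \eqref{eq:degree},
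\begin{equation}\label{eq:total}
        w(\calN)\le N+2+o(1).
\end{equation}

\subsection{Colouring the pairs}

\begin{lemma}\label{lem:colouring}
There are disjoint independent sets $I_1,\dots,I_{N-1}$ of $G$, containing no loops, such that
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=2.4em]
\item the pairs outside $\bigcup_iI_i$ have weight $O(1)$;
\item $\sum_i(w(I_i)-1)^2=O(1)$, and in particular $w(I_i)=O(1)$;
\item $w\big(\calN\setminus\bigcup_i(I_i\times I_i)\big)=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The loops have weight $N/n=o(1)$. By \eqref{eq:total} and Theorem~\ref{thm:Furedi}, the other pairs have a partition $J_1,\dots,J_{N-1}$ such that the edges of $G$ inside the parts have weight $O(1)$. Let $\calN'$ consist of the elements of $\calN$ joining different parts. Then $\sum_iw(J_i)^2+w(\calN')\le N+O(1)$. Since $\sum_iw(J_i)^2=\sum_i(w(J_i)-1)^2+N+O(1)$, both $\sum_i(w(J_i)-1)^2$ and $w(\calN')$ are $O(1)$.

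Discard the $O(1)$ parts of weight less than $1/2$. In each remaining part $J_i$ take a maximal matching of $G$, with vertex set $\Gamma_i$. Independently for each such $i$, choose a uniform element of $J_i$, together with its partner if it is matched. The expected number of chosen pairs is at least $N-O(1)+\sum_iw(\Gamma_i)/w(J_i)$. Each $P$ is chosen with probability at most $4w(P)$, so the expected number of non-adjacencies between distinct chosen pairs is $O(w(\calN'))=O(1)$. Deleting one pair from each non-adjacency leaves a clique. As $G$ is $K_N$-free, $\sum_iw(\Gamma_i)=O(1)$.

Put $I_i=J_i\setminus\Gamma_i$, and $I_i=\emptyset$ for the discarded parts. This gives (i) and (ii). Part (iii) follows from \eqref{eq:total} and $\sum_iw(I_i)^2\ge\sum_i(2w(I_i)-1)=N-O(1)$.
\end{proof}

\subsection{The group of colours}

We shall define an operation on the colours by majority vote, in the spirit of Blum, Luby and Rubinfeld \cite{BLR}. The next lemma, which is of a standard type, turns such an operation into a group.

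\begin{lemma}\label{lem:group}
Let $*$ be a binary operation on $[N]$. Suppose that for uniform $i,j,k\in[N]$, the identities
\begin{equation}\label{eq:identities}
        (i*j)*k=i*(j*k),\qquad (i*j)*j=i,\qquad i*(i*j)=j
\end{equation}
hold with probability $1-o(1)$. Then there is a bijection $\iota:[N]\to\F_2^p$ such that $\iota(j*k)=\iota(j)+\iota(k)$ for all but $o(N^2)$ choices of $(j,k)$.
\end{lemma}

\begin{proof}
Choose a positive $\epsilon=o(1)$ so that \eqref{eq:identities} fails with probability at most $\epsilon^4$. Let $D$ be the normalized Hamming distance on permutations of $[N]$. It is invariant under left and right multiplication.

Let $J$ be the set of $j$ for which the last two identities hold for all but $\epsilon N$ values of $i$. For $j\in J$ define an involution $\tau_j$ by $\tau_j(i)=i*j$ if $(i*j)*j=i$, and $\tau_j(i)=i$ otherwise. The third identity gives
\begin{equation}\label{eq:separated}
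        D(\tau_j,\tau_k)\ge1-2\epsilon\qquad\text{for distinct }j,k\in J.
\end{equation}
Call $(j,k)$ \emph{fine} if $j,k,j*k\in J$ and the first identity holds for all but $\epsilon N$ values of $i$. In that case $D(\tau_k\tau_j,\tau_{j*k})\le4\epsilon$. The map $j\mapsto j*k$ is injective on $\{j:(j*k)*k=j\}$. With Markov's inequality, this shows that all but $O(\epsilon^3N^2)$ choices of $(j,k)$ are fine. Let $J'$ be the set of $k$ such that $(j,k)$ is fine for all but $\epsilon N$ values of $j$. Then $|J'|\ge(1-\epsilon)N$.

Let $\Pi$ be the set of products of one to four permutations $\tau_k$ with $k\in J'$. For $k\in J'$, the map $j\mapsto j*k$ is injective on those $j$ with $(j,k)$ fine, by \eqref{eq:separated}. Composing these maps, we obtain for each $g\in\Pi$ an injection $j\mapsto j'$ from a subset of $J$ of size at least $(1-4\epsilon)N$ into $J$, with
\[
        D(g\tau_j,\tau_{j'})\le16\epsilon .
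\]
Taking a common $j$ for two elements of $\Pi$, we see from \eqref{eq:separated} that their distance is at most $32\epsilon$ or at least $1-34\epsilon$. So being at distance at most $32\epsilon$ is an equivalence relation on $\Pi$. Moreover, each class contains $\tau_{j'}\tau_j$ for at least $(1-6\epsilon)N$ choices of $(j,j')\in J'\times J'$.

Multiply classes by multiplying representatives of length two. By the invariance of $D$, this is well defined and makes the classes into a group $Z$, with $|Z|\le N/(1-6\epsilon)$. The classes of the $\tau_k$, $k\in J'$, are distinct and have square $1$. So more than $3/4$ of the elements of $Z$ have square $1$. If $x$ is one of them, then $y^2=(xy)^2=1$ for more than half of all $y\in Z$, and hence $x$ is central. These elements generate $Z$, so $Z$ is an elementary abelian $2$-group. Since $|Z|=(1+o(1))N$, we have $Z\cong\F_2^p$.

Let $\iota(k)$ be the class of $\tau_k$ for $k\in J'$, and extend $\iota$ to a bijection. The required identity holds whenever $(j,k)$ is fine and $j,k,j*k\in J'$.
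\end{proof}

\begin{lemma}\label{lem:labelling}
There is a labelling $\phi:V\to\F_2^p$ with $m_0=O(1)$ and the following property. The sets $I_1,\dots,I_{N-1}$, together with one empty set, can be reindexed as $(I_\sigma)_{\sigma\in\F_2^p}$ so that $\Pr(ab\in I_{\phi(ab)})=1-o(1)$.
\end{lemma}

\begin{proof}
Let $I_N$ be the set of all remaining pairs, and put $\kappa(P)=i$ for $P\in I_i$. By Lemma~\ref{lem:colouring}, the event $\kappa(ab)=\kappa(cd)$ differs from the event that $abcd$ is a non-edge by probability $O(N^{-2})$. The latter event is symmetric in $a,b,c,d$. Hence
\begin{equation}\label{eq:parallelogram}
        \Pr\big(\kappa(ab)=\kappa(cd),\ \kappa(ac)\ne\kappa(bd)\big)=O(N^{-2}).
\end{equation}

We first show that most vertices see many colours. Let $q_b\in\mathbb R^N$ be the distribution of $\kappa(ab)$ for fixed $b$, and let $v_b=q_b-\frac1N\one$. Put
\[
        t(b,b')=\langle q_b,q_{b'}\rangle,\qquad x(b,b')=\langle v_b,v_{b'}\rangle=t(b,b')-1/N .
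\]
Write $x=x_1+x_2$, where $x_1(b,b')=(w(I_{\kappa(bb')})-1)/N$. Lemma~\ref{lem:colouring} gives $\E x_1^2=O(N^{-3})$. Also, $x_2(b,b')$ is the difference between the probabilities of $\kappa(ab)=\kappa(a'b')$ and of $\kappa(aa')=\kappa(bb')$, so $\E|x_2|=O(N^{-2})$ by \eqref{eq:parallelogram}. Note that $x^2\le x_1^2+2|x||x_2|$.

For $K\ge1$ let $Y_K=\{b:\|v_b\|^2>K/N\}$, and consider the $N\times N$ matrix $T=\E\big[\one_{b\in Y_K}v_bv_b^{\mathsf T}/\|v_b\|\big]$. Then $\tr T\ge\frac{|Y_K|}n\sqrt{K/N}$, while
\[
        \tr T^2=\E\left[\one_{b,b'\in Y_K}\frac{x^2}{\|v_b\|\|v_{b'}\|}\right]\le\frac NK\,\E x_1^2+2\,\E|x_2|=O(N^{-2}).
\]
As in Welch's bound \cite{Welch}, we use $(\tr T)^2\le N\tr T^2$, and obtain $|Y_K|/n=O(K^{-1/2})$.

Take $K=\log N$ and $V'=V\setminus Y_K$, so that $|V'|=(1-o(1))n$. On $V'\times V'$ we have $|x|\le K/N$. Hence $\E[\one_{b,b'\in V'}x^2]=O(K/N^3)$, and so $\E[\one_{b,b'\in V'}t^3]\le(1+o(1))N^{-3}$. Let $r(i,j,k)$ be the probability that $b,c\in V'$ and $(\kappa(ab),\kappa(bc),\kappa(cd))=(i,j,k)$. These numbers have sum $1-o(1)$, and by AM--GM,
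\[
        \sum_{i,j,k}r(i,j,k)^2
        =\E\big[\one_{b,b',c,c'\in V'}\one_{\kappa(bc)=\kappa(b'c')}\,t(b,b')\,t(c,c')\big]
        \le\E[\one_{b,b'\in V'}t^3]\le\frac{1+o(1)}{N^3}.
\]
It follows that
\begin{equation}\label{eq:uniform}
        (\kappa(ab),\kappa(bc),\kappa(cd))\text{ is within total variation distance $o(1)$ of uniform on }[N]^3 .
\end{equation}

Next let $r(i,j)$ be the probability that $b\in V'$, $\kappa(ab)=i$ and $\kappa(bc)=j$. Conditional on this event, let $i*j$ be a most likely value of $\kappa(ac)$, and let $e(i,j)$ be the probability that $\kappa(ac)\ne i*j$. (If $r(i,j)=0$, choose $i*j$ arbitrarily and put $e(i,j)=0$.) Two independent conditional samples of $\kappa(ac)$ differ with probability at least $e(i,j)$. So $\sum r(i,j)^2e(i,j)$ is at most the probability that
\[
        b,b'\in V',\qquad\kappa(ab)=\kappa(a'b'),\qquad\kappa(bc)=\kappa(b'c'),\qquad\kappa(ac)\ne\kappa(a'c').
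\]
The part of this event with $\kappa(aa')\ne\kappa(bb')$ has probability $O(K/N^3)$, by \eqref{eq:parallelogram} and $t(b,b')\le(K+1)/N$. The same holds for the part with $\kappa(cc')\ne\kappa(bb')$. In the remaining part, $a,a',c,c'$ form a quadruple as in \eqref{eq:parallelogram}, and $bb'$ has the colour of $aa'$. This has probability $O(N^{-3})$. By Cauchy--Schwarz, $\sum r(i,j)e(i,j)\le N\cdot O(K/N^3)^{1/2}=o(1)$. Thus
\begin{equation}\label{eq:triangle}
        \Pr\big(\kappa(ac)=\kappa(ab)*\kappa(bc)\big)=1-o(1).
\end{equation}

Apply \eqref{eq:triangle} to all ordered triples from $a,b,c,d$. With probability $1-o(1)$, the colours $(i,j,k)=(\kappa(ab),\kappa(bc),\kappa(cd))$ then satisfy \eqref{eq:identities}. By \eqref{eq:uniform} and Lemma~\ref{lem:group}, we may identify the colours with $\F_2^p$ so that $\kappa(ac)=\kappa(ab)+\kappa(bc)$ with probability $1-o(1)$.

Choose a constant $K_0$ with $|Y_{K_0}|\le n/2$. Fix a vertex $b\notin Y_{K_0}$ for which the last equation still holds with probability $1-o(1)$, and put $\phi(a)=\kappa(ab)$. Then $m_0=N\|q_b\|^2\le K_0+1$. Finally, replace the class $I_N$, which has probability $O(1/N)$, by the empty set.
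\end{proof}

\subsection{The missing sum}

Fix $\phi$ and $(I_\sigma)$ as in Lemma~\ref{lem:labelling}. Let $\calX$ be the set of $(P,Q)\in\calN$ with $\phi(P)\ne\phi(Q)$. By \eqref{eq:total} and Cauchy--Schwarz,
\[
        w(\calX)\le w(\calN)-\sum_\sigma w(I_\sigma\cap M_\sigma)^2=o(N).
\]
Choose a positive $\delta=o(1)$ with $w(\calX)/\delta=o(N)$. Let $W_\sigma$ be the set of $P\in I_\sigma\cap M_\sigma$ with $d_\calX(P)\le\delta$, and replace it by the empty set if its weight is less than $1/2$. A pair is \emph{tame} if it lies in some $W_\sigma$. By Markov's inequality and Lemma~\ref{lem:colouring}(ii), there is a positive $\rho=o(1)$ such that a random pair is tame with probability at least $1-\rho^4$.

A vertex $a$ is \emph{good} if $ac$ is tame for all but $\rho^2n$ vertices $c$, and $\mu(\phi(a))\le1/(\rho N)$. Since $m_0=O(1)$, all but $o(n)$ vertices are good. Let $U_\sigma$ be the set of pairs in $M_\sigma$ with both vertices good, and put
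\[
        u_\sigma=w(U_\sigma)=O(1),\qquad U=\bigcup_\sigma U_\sigma .
\]
Two pairs $ab$ and $cd$ are \emph{compatible} if $ac,ad,bc,bd$ are all tame. The definition of a good vertex shows that
\begin{equation}\label{eq:compatible}
        w(\{Q\in U_\sigma:Q\text{ is not compatible with }P\})\le4\rho\qquad\text{for all }P\in U\text{ and all }\sigma .
\end{equation}
If $ab$ and $cd$ are compatible and have the same sum, then $ac$ and $bd$ lie in the same independent set $W_\tau$, so $abcd$ is a non-edge. Hence
\begin{equation}\label{eq:near-independent}
        \text{each }P\in U_\sigma\text{ is non-adjacent to a subset of $U_\sigma$ of weight at least }u_\sigma-4\rho .
\end{equation}

Let $\calS$ be the set of $(P,Q)\in\calX$ with $P$ and $Q$ both tame. By Lemma~\ref{lem:colouring}(iii), $w(\calS)=O(1)$. The next lemma says that these non-adjacencies are too thinly spread to destroy cliques, so their weight is wasted.

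\begin{lemma}\label{lem:waste-upper}
If $\Sigma\subseteq\F_2^p$ and $|\Sigma|\le2$, then
\[
        w(\calS)+\sum_{\sigma\in\Sigma}(u_\sigma-1)_+^2\le1+o(1),
\]
where $x_+=\max\{x,0\}$.
\end{lemma}

\begin{proof}
Let $T$ be the set of $\sigma\notin\Sigma$ with $W_\sigma\ne\emptyset$. For $\sigma\in T$ choose uniform $R_\sigma,R'_\sigma\in W_\sigma$, all independently. Say that $\sigma$ is \emph{replaced} if $R_\sigma$ is non-adjacent to $R_\tau$ for some $\tau\in T\setminus\{\sigma\}$. Put $R^*_\sigma=R'_\sigma$ if $\sigma$ is replaced, and $R^*_\sigma=R_\sigma$ otherwise.

Let $\nu_\sigma(P)$ be the proportion of $W_\sigma$ that is non-adjacent to $P$. For $P\in W_\tau$ we have $\sum_{\sigma\in T\setminus\{\tau\}}\nu_\sigma(P)\le2\delta$. Put $F_\sigma=\sum_{\tau\in T\setminus\{\sigma\}}\nu_\sigma(R_\tau)$ and $\bar F_\sigma=\E F_\sigma$. Since $\E\nu_\sigma(R_\tau)=\E\nu_\tau(R_\sigma)$, we have $\bar F_\sigma\le2\delta$. Also $\sum_\sigma\bar F_\sigma\le4w(\calS)=O(1)$.

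Given the $R_\tau$ with $\tau\ne\sigma$, the probability that $\sigma$ is replaced is at most $F_\sigma$. So the law of $R^*_\sigma$ is at most $1+2\delta$ times the uniform law. Moreover, the expected number of $\tau\ne\sigma$ such that $\sigma$ is replaced and $R'_\sigma$ is non-adjacent to $R_\tau$ or to $R'_\tau$ is at most
\[
        \E[F_\sigma(F_\sigma+\bar F_\sigma)]\le2\bar F_\sigma^2+2\delta\bar F_\sigma\le6\delta\bar F_\sigma .
\]
Hence the expected number of non-adjacencies between different $R^*_\sigma$ is $o(1)$.

Start with $y_P=w(P)$, and for each $\sigma\in T$ move all the weight of $W_\sigma$ to $R^*_\sigma$. Consider the effect on the left side of \eqref{eq:MS}. The contribution from inside each $I_\sigma$ is unchanged. The contribution from between different sets $W_\sigma$, $\sigma\in T$, falls from $w(\calS)-O(\delta)$ to $o(1)$ in expectation. The remaining contribution is $O(1)$ by Lemma~\ref{lem:colouring}(iii), and its expectation grows by a factor of at most $1+2\delta$. So for some outcome the left side is at most $w(\calN)-w(\calS)+o(1)$.

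Now, for each $\sigma\in\Sigma$ with $u_\sigma>1$, divide the weights on $U_\sigma$ by $u_\sigma$. These weights have not been changed so far. By \eqref{eq:near-independent}, the left side of \eqref{eq:MS} falls by at least $u_\sigma^2-1-o(1)$, while $\sum_Py_P$ falls by $u_\sigma-1$. Therefore
\[
        w(\calN)-w(\calS)-\sum_{\sigma\in\Sigma}(u_\sigma-1)_+^2\ge N+1-o(1),
\]
and \eqref{eq:total} completes the proof.
\end{proof}

As with the numbers $m_\sigma$, the largest $u_\sigma$ is $u_0$. So the two smallest values are attained at distinct nonzero elements $s,s'$. Write them as $\epsilon_1=u_s\le\epsilon_2=u_{s'}$. Since $\sum_\sigma u_\sigma\le N$, we have $\epsilon_2\le1+o(1)$.

\begin{lemma}\label{lem:waste-lower}
$w(\calS)\ge4\epsilon_1\epsilon_2-o(1)$.
\end{lemma}

\begin{proof}
Let $\calR$ be the set of $(P,Q)\in\calX$ such that $P,Q\in U$ are compatible and not both tame. If $(ab,cd)\in\calR$, then $(ac,bd)$ and $(ad,cb)$ lie in $\calS$. As sets of quadruples, these two images of $\calR$ are disjoint, because exactly one of the three splittings contains a pair that is not tame. Thus $w(\calS)\ge2w(\calR)$, and it suffices to show that $w(\calR)\ge2\epsilon_1\epsilon_2-o(1)$.

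Otherwise there is a constant $\gamma\in(0,1)$ such that, along a subsequence, $\epsilon_1\ge\gamma$ and $w(\calR)\le2(1-\gamma)\epsilon_1\epsilon_2$. We shall find a clique of $G$ meeting all $N$ sets $U_\sigma$. Implied constants may now depend on $\gamma$.

Put $\theta=\gamma^2/20$. Call $P\in U$ \emph{normal} if it lies in some $I_\tau$, its non-neighbours outside $I_\tau$ have weight at most $\theta$, and $d_\calR(P)\le\theta$. By Lemma~\ref{lem:colouring}, the other pairs of $U$ have weight $O(1)$. If $U_\sigma\cap I_\tau$ contains a normal pair, then $w(U_\sigma\cap I_\tau)\ge\gamma/2$ by \eqref{eq:near-independent}. So the normal pairs in any one $I_\tau$ have only $O(1)$ different sums.

Let $P\in I_\tau$ be normal, and let $Q$ be normal with $(P,Q)\in\calX$. Then $Q\notin I_\tau$, or $(P,Q)\in\calR$, or both pairs are tame, or $Q\in I_\tau$ is not compatible with $P$. So all such $Q$ together have weight at most
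\begin{equation}\label{eq:normal-degree}
        \theta+\theta+\delta+O(\rho)\le3\theta .
\end{equation}

Call $\sigma$ \emph{special} if the pairs of $U_\sigma$ that are not normal have weight more than $\theta$. There are $O(1)$ special elements. For each of them choose $P_\sigma\in U_\sigma$ independently, with probability proportional to weight. Let $L$ be the number of $\calR$-related unordered couples among the chosen pairs, plus
\[
        \sum_{\sigma\text{ special}}\ \sum_{\tau\text{ not special}}\frac{w(\{Q\in U_\tau:(P_\sigma,Q)\in\calR\})}{u_\tau}.
\]
Then $\E L\le w(\calR)/(2\epsilon_1\epsilon_2)\le1-\gamma$, so $L\le1-\gamma/2$ with probability at least $\gamma/2$. By \eqref{eq:compatible}, each $P\in U$ is related by $\calX\setminus\calR$ to weight at most $4\rho+\delta$ in each $U_\tau$. In particular, the probability that two chosen pairs are related by $\calX\setminus\calR$ is $o(1)$.

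We can therefore fix a choice for which the $P_\sigma$ form a clique and $L\le1-\gamma/2$. For each $\tau$ that is not special, the normal pairs of $U_\tau$ adjacent to all the $P_\sigma$ have weight at least $\gamma u_\tau/2-\theta-o(1)\ge6\theta$. Apply Theorem~\ref{thm:Haxell} to the graph $\calX$ on these sets, using \eqref{eq:normal-degree}. It extends our clique to a copy of $K_N$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:missing}
We have $u_s=o(1)$, $u_0=2+o(1)$, and $u_\sigma\ge1-o(1)$ for all $\sigma\ne s$.
\end{lemma}

\begin{proof}
Pass to a subsequence on which $1-\epsilon_1$, $1-\epsilon_2$, $u_0-1$ and $u_{s+s'}-1$ converge, to $\alpha_1$, $\alpha_2$, $x$ and $y$ respectively. Then $1\ge\alpha_1\ge\alpha_2\ge0$. Apply \eqref{eq:subgroup} to the good vertices and the subgroups $\langle s\rangle$ and $\langle s,s'\rangle$. This gives $x\ge\alpha_1$ and $x+y\ge\alpha_1+\alpha_2$. Since $z_+^2\ge2\alpha z-\alpha^2$ for $\alpha\ge0$,
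\[
        x_+^2+y_+^2\ge2(\alpha_1-\alpha_2)x+2\alpha_2(x+y)-\alpha_1^2-\alpha_2^2\ge\alpha_1^2+\alpha_2^2 .
\]
Lemma~\ref{lem:waste-upper} with $\Sigma=\{0,s+s'\}$ and Lemma~\ref{lem:waste-lower} now give
\[
        1\ge\alpha_1^2+\alpha_2^2+4(1-\alpha_1)(1-\alpha_2)
        =1+(\alpha_1+\alpha_2-1)^2+2(1-\alpha_1)(1-\alpha_2).
\]
So $\alpha_1=1$ and $\alpha_2=0$. Finally $x\ge1$, and $x\le1$ by Lemma~\ref{lem:waste-upper}.
\end{proof}

\subsection{The exact inequality}

So far we have ignored $o(n)$ vertices and errors of weight $o(1)$. We now account for them. The sets $U_\sigma$ stay fixed throughout.

\begin{lemma}\label{lem:extension}
There is a positive $\eta=o(1)$ with the following property. Let $K$ be a nonempty clique of $G$. Then there are at most $N-1-|K|$ elements $\sigma\ne s$ such that the common neighbours of $K$ in $U_\sigma$ have weight at least $3\eta$.
\end{lemma}

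\begin{proof}
For $P\in U_\sigma$ we have $d_\calN(P)\ge u_\sigma-4\rho+d_\calX(P)$. The function $(x-1)^2/x$ is nonnegative for $x>0$, strictly increasing for $x\ge1$, and equal to $1/2$ at $x=2$. The right side of \eqref{eq:CW} is at most $1+o(1)$. By Lemma~\ref{lem:missing}, the set $U_0$ contributes $1-o(1)$ to the left side even without the term $d_\calX(P)$. It follows that, for each fixed $\theta>0$, the pairs $P\in U\setminus U_s$ with $d_\calX(P)>\theta$ have weight $o(1)$.

So there is a positive $\eta=o(1)$ such that the pairs $P\in U\setminus U_s$ with $d_\calX(P)>\eta$ have weight at most $\eta$. Delete them. By Theorem~\ref{thm:Haxell}, applied to $\calX$, we can extend $K$ by one pair from each set $U_\sigma$ in the statement. The lemma follows because $G$ is $K_N$-free.
\end{proof}

Taking $K=\{P\}$, we obtain for every pair $P$ an element $\lambda(P)\ne s$ such that
\begin{equation}\label{eq:lambda}
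        \text{the neighbours of $P$ in $U_{\lambda(P)}$ have weight less than }3\eta .
\end{equation}

We also need two counting estimates. For a set $C$ of good vertices let $\mu_C(x)=\Pr(a\in C,\ \phi(a)=x)$. Write $\mu'$ for this measure when $C$ is the set of all good vertices. Put $e(x)=\mu'(x)+\mu'(x+s)-2/N$. By Lemma~\ref{lem:missing}, $N\sum_xe(x)^2=2(u_0+u_s)-4+o(1)=o(1)$. Since $\mu'(x)\le2/N+e(x)$, Cauchy--Schwarz gives
\begin{equation}\label{eq:spread}
        N\Pr(c\in C,\ cd\in U_\sigma)=N\sum_x\mu_C(x)\mu'(x+\sigma)\le2|C|/n+o(1).
\end{equation}
For a character $\chi$ of $\F_2^p$ write $\widehat\mu(\chi)=\sum_x\mu(x)\chi(x)$. By \eqref{eq:near-independent} and \eqref{eq:total},
\[
        \sum_\chi\widehat{\mu'}(\chi)^4=\frac1N\sum_\sigma u_\sigma^2\le\frac{w(\calN)}N+4\rho\le1+o(1).
\]
The trivial character contributes $1-o(1)$, so $\widehat{\mu'}(\chi)=o(1)$ for all other $\chi$. Also $\sum_\chi\widehat{\mu_C}(\chi)^2\le u_0=O(1)$. Fourier inversion and Cauchy--Schwarz now show that, for all sets $C,C'$ of good vertices and all $x\in\F_2^p$,
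\begin{equation}\label{eq:mixing}
        N\Pr\big(b\in C,\ c\in C',\ d\text{ good},\ \phi(b)+\phi(c)+\phi(d)=x\big)=|C||C'|/n^2+o(1).
\end{equation}

\begin{lemma}\label{lem:vertices}
For every vertex $z$ there is $x_z\in\F_2^p$ such that
\[
        N\Pr\big(zbcd\text{ is a non-edge},\ b,c,d\text{ are good},\ \phi(b)+\phi(c)+\phi(d)=x_z\big)\ge1-o(1).
\]
If $z$ is good, we may take $x_z=\phi(z)$.
\end{lemma}

\begin{proof}
Suppose that $z$ is good. As $m_0=O(1)$, only $o(n)$ vertices $b$ have $\phi(zb)=s$. The claim then follows from \eqref{eq:near-independent} and Lemma~\ref{lem:missing}.

For general $z$, put $g(b)=\lambda(zb)+\phi(b)$ for good $b$. Let $\calA_1$ be the event that $b,c,d$ are good and $\phi(b)+\phi(c)+\phi(d)=g(b)$. Equivalently, $b$ is good and $cd\in U_{\lambda(zb)}$. Let $\calA_2$ be the same event with $g(c)$ in place of $g(b)$. Each has probability at least $(1-o(1))/N$. By \eqref{eq:lambda}, each is contained, up to probability $o(1/N)$, in the event that $zbcd$ is a non-edge. So \eqref{eq:degree} gives
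\[
        N\Pr(\calA_1\cap\calA_2)\ge1-o(1),\qquad N\Pr(\calA_1\setminus\calA_2)=o(1).
\]
On $\calA_1\cap\calA_2$ we have $g(b)=g(c)$. By \eqref{eq:spread}, some level set $C=g^{-1}(x)$ therefore has size at least $(1/2-o(1))n$. Let $C'$ consist of the other good vertices. The event in \eqref{eq:mixing} is contained in $\calA_1\setminus\calA_2$, so $|C'|=o(n)$. Thus $g(b)=x$ for all but $o(n)$ vertices $b$, and $x_z=x$ works by \eqref{eq:lambda} and Lemma~\ref{lem:missing}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Redefine $\phi(z)=x_z$ for all $z$. From now on $\mu$, $M_\sigma$, $m_\sigma$ and $\calX$ refer to the new labelling. Good vertices keep their labels, so still $U_\sigma\subseteq M_\sigma$.

Let $\calB$ be the set of pairs $P$ with $d_\calX(P)>1/4$. By \eqref{eq:degree} and Lemma~\ref{lem:vertices}, we have $\E\,d_\calX(zb)=o(1)$ for each fixed $z$. So every vertex lies in only $o(n)$ pairs of $\calB$. By \eqref{eq:lambda}, $M_s\subseteq\calB$. Moreover,
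\begin{equation}\label{eq:same-sum}
        \text{two pairs outside $\calB$ with the same sum are non-adjacent.}
\end{equation}
Indeed, two such pairs with sum $\tau$ have common neighbours of weight at least $1/2-o(1)$ in every $U_\sigma$ with $\sigma\notin\{s,\tau\}$. If they were adjacent, this would contradict Lemma~\ref{lem:extension}.

We claim that, for every vertex $a$ and every $\sigma$,
\begin{equation}\label{eq:few-bad}
        w(\{cd\in M_\sigma:ac\in\calB\text{ or }ad\in\calB\})=o(1).
\end{equation}
With $U_\sigma$ in place of $M_\sigma$, this follows from \eqref{eq:spread}. Together with \eqref{eq:same-sum}, applied to $ac$ and $bd$, this shows that each $ab\in M_0$ is non-adjacent to all but weight $o(1)$ of the pairs $cd\in U_0$. So $d_\calN\ge2-o(1)$ on $M_0$, and \eqref{eq:CW} gives $m_0\le2+o(1)$. Hence
\[
        N\sum_x(\mu(x)-\mu'(x))^2\le m_0-u_0=o(1).
\]
By Cauchy--Schwarz, $w(M_\sigma\setminus U_\sigma)=o(1)$ for every $\sigma$, and \eqref{eq:few-bad} follows.

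Put
\[
        X=\frac{24N^2}{n^4}\,|S(\phi)\setminus H|,\qquad Y=\frac{24N^2}{n^4}\,|H\setminus S(\phi)|,
\]
and let $\calB^\circ$ be $\calB$ without its loops. Thus $X$ is the weight of the part of $\calX$ on four distinct vertices. The pairs that are loops or meet a given pair have weight at most $5N/n=o(1)$. Therefore $X\ge w(\calB^\circ)/5$.

By \eqref{eq:same-sum}, each of the three splittings of an edge of $H\setminus S(\phi)$ contains a pair of $\calB^\circ$. So such an edge can be written as $abcd$ with $ab,ac\in\calB^\circ$ and $cd\in M_{\phi(ab)}$. By \eqref{eq:few-bad},
\begin{equation}\label{eq:Y}
        Y\le o(1)\,w(\calB^\circ)\le o(1)\,X .
\end{equation}

Next let $ab\in M_s$. By \eqref{eq:lambda} and \eqref{eq:few-bad}, there is a set of pairs $cd\in U_{\lambda(ab)}$ of weight at least $1-o(1)$ for which $\{a,b,c,d\}\in S(\phi)\setminus H$ and $ac,ad,bc,bd\notin\calB$. In such a quadruple, $ab$ is the only pair in $M_s$. There are six possible positions for this pair, so
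\begin{equation}\label{eq:X}
        X\ge(6-o(1))\,m_s .
\end{equation}

Finally, put $\zeta=m_0+m_s-2\ge0$ and $\zeta'=\sum_{\sigma\notin\{0,s\}}(m_\sigma-1)^2$. Then
\[
        \sum_\sigma m_\sigma^2=N+(m_0-1)^2+(m_s-1)^2+\zeta'\ge N+2+2\zeta-4m_s+\zeta' .
\]
Substitute this and $m_0\le2+\zeta$ into \eqref{eq:count}. Since $6N/n\le1$, we obtain
\[
        \frac{24N^2}{n^4}\big(h(n)-|H|\big)\ge\zeta+\zeta'+X-Y-4m_s .
\]
By \eqref{eq:Y} and \eqref{eq:X}, $X-Y-4m_s\ge(1/3-o(1))X\ge(X+Y+m_s)/5$ for large $p$. So the right side is at least $(X+Y+\Delta(\mu,s))/5$. This is the asserted inequality, contrary to the choice of $H$.
\end{proof}

\section{Bent constructions and stability}\label{sec:stability}

In this section $p\ge p_0$ is fixed, and asymptotic notation refers to $n\to\infty$. We first show that a bent function can be recovered from any close approximation to its $4$-graph.

\begin{proposition}\label{prop:separation}
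If $f$ and $g$ are inequivalent bent functions, then $\dist(H_f(n),H_g(n))=\Omega(n^4)$.
\end{proposition}

\begin{proof}
Suppose that the distance is $o(n^4)$ along a subsequence. Then there are balanced labellings $\phi:V\to A_f$ and $\phi'\colon V\to A_g$ with $|S(\phi)\triangle S(\phi')|=o(n^4)$. We may assume that the joint distribution of $(\phi(a),\phi'(a))$ converges. For any four points of the support of the limit, not necessarily distinct, the first coordinates sum to zero if and only if the second coordinates do. Taking two of the points equal, we see that the support is the graph of a bijection $\alpha:A_f\to A_g$. Moreover, $\alpha$ and $\alpha^{-1}$ preserve quadruples with sum zero.

Let $s=(0,\dots,0,1)$. Both $A_f+A_f$ and $A_g+A_g$ equal $\F_2^p\setminus\{s\}$. So the rules
\[
        L(x+x')=\alpha(x)+\alpha(x')\quad(x,x'\in A_f),\qquad L(s)=s
\]
define a bijection $L$ of $\F_2^p$ with $L(0)=0$. We show that $L$ is linear.

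Suppose that $\sigma,\tau,\sigma+\tau\notin\{0,s\}$, and let $y,y'$ be the projections of $\sigma,\tau$ to $\F_2^{p-1}$. The derivatives of $f$ in the directions $y$ and $y'$ are balanced. So is their sum, which is a translate of the derivative in the direction $y+y'$. Hence the two derivatives jointly take all four values, and there is $x\in A_f$ with $x+\sigma,x+\tau\in A_f$. Thus
\[
        L(\sigma)+L(\tau)=\alpha(x+\sigma)+\alpha(x+\tau)=L(\sigma+\tau).
\]
The same holds for $L^{-1}$. If $\sigma\notin\{0,s\}$ and $L(\sigma)+L(\sigma+s)\ne s$, then this identity for $L^{-1}$ gives $L^{-1}(L(\sigma)+L(\sigma+s))=s$, which is impossible. So $L(\sigma+s)=L(\sigma)+s$, and $L$ is linear.

For a fixed $x_0\in A_f$, the affine bijection $x\mapsto\alpha(x_0)+L(x+x_0)$ maps $A_f$ to $A_g$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\pi_*=1-1/N-2/N^2$. By Corollary~\ref{cor:density}, $\pi(C_N)\le\pi_*$, with equality for odd $p$.

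Suppose that $\pi(C_N)=\pi_*$, and consider any sequence of $C_N$-free $4$-graphs $H_n$, with $n$ vertices and $n\to\infty$, such that $|H_n|=(\pi_*-o(1))\binom n4$. Repeatedly delete a vertex that violates \eqref{eq:degree} in the current $4$-graph. This stops after $o(n)$ steps, since otherwise we would obtain arbitrarily large $C_N$-free $4$-graphs whose density exceeds $\pi_*$ by a constant.

Apply Proposition~\ref{prop:key} to what remains, and label the deleted vertices arbitrarily. We obtain $\phi$ and $s$ with
\[
        |H_n\triangle S(\phi)|=o(n^4),\qquad\Delta(\mu,s)=o(1).
\]
Pass to a subsequence on which $s$ is constant and $\mu$ converges. By Lemma~\ref{lem:bent}, in suitable coordinates the limit is uniform on $A_f$ for a bent function $f$. In particular $p$ is odd, which proves (i).

Changing $o(n)$ labels shows that $\dist(H_n,H_f(n))=o(n^4)$ along this subsequence. Equivalent bent functions give $4$-graphs at distance $O(n^3)$. Since the sequence $H_n$ was arbitrary, $C_N$ is $B(p)$-stable. Conversely, representatives of the $B(p)$ classes give asymptotically extremal sequences. By Proposition~\ref{prop:separation}, no $4$-graph is within $o(n^4)$ of two of them. Thus $\xi(C_N)=B(p)$, which is (ii).

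For (iii), let $H$ be extremal, where $n$ is a large multiple of $N/2$. Then $|H|\ge h(n)$, and $H$ satisfies \eqref{eq:degree} by Corollary~\ref{cor:density}. Proposition~\ref{prop:key} gives $|H|=h(n)$, $H=S(\phi)$ and $\Delta(\mu,s)=0$. By Lemma~\ref{lem:bent}, $H$ is isomorphic to $H_f(n)$ for some bent $f$. Every such $H_f(n)$ has $h(n)$ edges. Equivalent functions give isomorphic $4$-graphs, and by Proposition~\ref{prop:separation} inequivalent ones do not.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR}
M.~Blum, M.~Luby, and R.~Rubinfeld.
Self-testing/correcting with applications to numerical problems.
\emph{J. Comput. System Sci.}, 47:549--595, 1993.

\bibitem{Frankl}
P.~Frankl.
Asymptotic solution of a Tur\'an-type problem.
\emph{Graphs Combin.}, 6:223--227, 1990.

\bibitem{Furedi}
Z.~F\"uredi.
A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity.
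\emph{J. Combin. Theory Ser. B}, 115:66--71, 2015.

\bibitem{Haxell}
P.~E. Haxell.
A note on vertex list colouring.
\emph{Combin. Probab. Comput.}, 10:345--347, 2001.

\bibitem{HLLMZ}
J.~Hou, H.~Li, X.~Liu, D.~Mubayi, and Y.~Zhang.
Hypergraphs with infinitely many extremal constructions.
\emph{Discrete Anal.}, Paper No.~18, 2023.

\bibitem{KeevashSurvey}
P.~Keevash.
Hypergraph Tur\'an problems.
In \emph{Surveys in Combinatorics 2011}, pages 83--139. Cambridge Univ. Press, 2011.

\bibitem{KeevashSudakov}
P.~Keevash and B.~Sudakov.
On a hypergraph Tur\'an problem of Frankl.
\emph{Combinatorica}, 25:673--706, 2005.

\bibitem{Kostochka}
A.~V. Kostochka.
A class of constructions for Tur\'an's $(3,4)$-problem.
\emph{Combinatorica}, 2:187--192, 1982.

\bibitem{LiLiu}
H.~Li and X.~Liu.
A single $3$-graph with infinite stability number.
arXiv:2605.21877, 2026.

\bibitem{LiLiuTuring}
H.~Li and X.~Liu.
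Turing universality, computability, and incompleteness in hypergraph Tur\'an theory.
arXiv:2609.04295, 2026.

\bibitem{LiuMubayi}
X.~Liu and D.~Mubayi.
A hypergraph Tur\'an problem with no stability.
\emph{Combinatorica}, 42:433--462, 2022.

\bibitem{LMR}
X.~Liu, D.~Mubayi, and C.~Reiher.
Hypergraphs with many extremal configurations.
\emph{Israel J. Math.}, 271:1--38, 2026.

\bibitem{McFarland}
R.~L. McFarland.
A family of difference sets in non-cyclic groups.
\emph{J. Combin. Theory Ser. A}, 15:1--10, 1973.

\bibitem{MotzkinStraus}
T.~S. Motzkin and E.~G. Straus.
Maxima for graphs and a new proof of a theorem of Tur\'an.
\emph{Canad. J. Math.}, 17:533--540, 1965.

\bibitem{Mubayi}
D.~Mubayi.
Structure and stability of triangle-free set systems.
\emph{Trans. Amer. Math. Soc.}, 359:275--291, 2007.

\bibitem{Pikhurko}
O.~Pikhurko.
An exact Tur\'an result for the generalized triangle.
\emph{Combinatorica}, 28:187--208, 2008.

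\bibitem{Rothaus}
O.~S. Rothaus.
On ``bent'' functions.
\emph{J. Combin. Theory Ser. A}, 20:300--305, 1976.

\bibitem{Sidorenko}
A.~Sidorenko.
An analytic approach to extremal problems for graphs and hypergraphs.
In \emph{Extremal Problems for Finite Sets}, Bolyai Soc. Math. Stud.~3, pages 423--455, 1994.

\bibitem{Simonovits}
M.~Simonovits.
A method for solving extremal problems in graph theory, stability problems.
In \emph{Theory of Graphs (Tihany, 1966)}, pages 279--319. Academic Press, 1968.

\bibitem{Turan}
P.~Tur\'an.
Eine Extremalaufgabe aus der Graphentheorie.
\emph{Mat. Fiz. Lapok}, 48:436--452, 1941.

\bibitem{Welch}
L.~R. Welch.
Lower bounds on the maximum cross correlation of signals.
\emph{IEEE Trans. Inform. Theory}, 20:397--399, 1974.

\end{thebibliography}

\end{document}
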